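\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The strong Anick conjecture and peak reduction]
{The strong Anick conjecture follows from peak reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 14R10.}
\keywords{Free associative algebras, tame automorphisms, wild coordinates,
peak reduction}

\begin{abstract}
We give a short, self-contained proof of the theorem of Drensky and Yu
that, in characteristic 0, a coordinate of $K\langle x,y,z\rangle$ which is
linear in $x,y$ and belongs to a wild automorphism fixing $z$ is a wild
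coordinate. This includes both nontrivial coordinates of the Anick
automorphism. The proof uses neither the Shestakov--Umirbaev theory nor the
defining relations of the tame group. It is a peak reduction for the degree
of one partial derivative, and it rests on the factorization of binomials.
An example shows that a statement on Jacobian matrices used in the earlier
proof is false as formulated, so the new argument also closes a gap.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic 0 and
$A=K\langle x,y,z\rangle$ is the free associative algebra of rank three.
We identify an automorphism of $A$ with the triple $(u,v,w)$ of the images
of $x,y,z$, and call such a triple a {\it basis}. An {\it elementary
transformation} multiplies one member of a basis by a nonzero scalar and
adds to it a polynomial in the other two. A basis is {\it tame} if it can
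be reached from $(x,y,z)$ by elementary transformations, and {\it wild}
otherwise. It is {\it $z$-tame} if the transformations can be chosen to
leave $z$ untouched. Permuting a tame basis gives a tame basis. The members
of bases are the {\it coordinates}. A coordinate is {\it tame} if it belongs
to a tame basis, and {\it wild} if it belongs to none. A polynomial is
{\it linear in $x,y$} if its total degree in $x,y$ is at most 1.

In rank two there are no wild automorphisms, by Jung and van der Kulk
\cite{J,K} for polynomial algebras and by Czerniakiewicz and Makar-Limanov
\cite{Cz,ML} for free associative algebras. In rank three, Shestakov and
Umirbaev \cite{SU1,SU2} proved that the Nagata automorphism of $K[x,y,z]$ is
wild. The classical candidate for $A$, see \cite[p.~343]{C2}, is the
{\it Anick automorphism}
\[
\omega=(x+z(xz-zy),\ y+(xz-zy)z,\ z).
\]
Drensky and Yu \cite{DY1} showed that it is not $z$-tame, and its wildness
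is the main result of Umirbaev \cite{U3}. The subject of \cite{DY2} is a
stronger assertion.

\begin{conjecture}[Strong Anick Conjecture]
The algebra $A$ has wild coordinates, and $\omega(x)$ and $\omega(y)$ are
among them.
\end{conjecture}

Drensky and Yu derive it from their main theorem \cite[Theorem 2.6]{DY2}:
if $(f,g,z)$ is a wild automorphism and $f$ is linear in $x,y$, then $f$ is
a wild coordinate. Their proof has three large ingredients. These are the
Shestakov--Umirbaev theory, the defining relations of the tame group of
$K[x,y,z]$ obtained from that theory in \cite{U2}, and a statement from
\cite{U3} on Jacobian matrices of tame automorphisms which induce the
identity on $K[x,y,z]$. Later work reorganized the first two ingredients
\cite{Ku,L,W} and gave a version of the third for Poisson algebras
\cite{SZ}. We know of no earlier proof which avoids them.

In Section 2 we prove the theorem of Drensky and Yu without these
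ingredients. The tame bases are arranged in a connected graph. The level of
the vertex containing $(u,v,w)$ is the degree of $\partial f/\partial w$,
where derivatives take values in a polynomial algebra in two copies of the
variables. We show that a path between two vertices of low level can be
rerouted through vertices of low level. When $f$ is linear in $x,y$, such a
path consists of transformations fixing $z$, and the theorem follows.

Several of our tools are old. The derivatives are the commutative images of
those of Dicks and Lewin \cite{DL}, as in Umirbaev \cite{U1}. The idea of
detecting wildness with them and with Cohn's matrix \cite{C1} comes from
\cite{DY1,U3}. Peak reduction goes back to Whitehead \cite{Wh}, and our graph
is a relative of the complexes of Wright and Lamy \cite{W,L}.
Lemma \ref{chain} is the usual reduced form of a tame automorphism in two
variables, and Lemma \ref{growth}(ii) is an easy instance of the Jacobian
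degree estimates of \cite{SU1}. What is new is the choice of the level and
Propositions \ref{key} and \ref{peak}.

In Section 3 we give a counterexample to the third ingredient above, as it
is stated in \cite{U3,DY2}. We do not treat the extension to nonlinear
coordinates in \cite[Theorem 2.9]{DY2}. Statement numbers in \cite{U3,DY2}
refer to the arXiv versions.

\section{Proof of the main results}

Let $E=K[x_1,y_1,z_1,x_2,y_2,z_2]$. For $P\in A$ put
$P_i=P(x_i,y_i,z_i)\in E$, $i=1,2$, and $\Delta P=P_1-P_2$. A {\it
derivation} is a linear map $D:A\to E$ with $D(PQ)=P_1D(Q)+D(P)Q_2$. For
example, $\Delta$ is a derivation. A basis $(u,v,w)$ defines three
derivations $P\mapsto P_u,P_v,P_w$, each equal to 1 on the indicated member
and to 0 on the other two. Every derivation satisfies the chain rule
\begin{equation}\label{chainrule}
DP=P_u\,Du+P_v\,Dv+P_w\,Dw.
\end{equation}
The letters $p,q,\pi_i$ denote polynomials in one variable. We have
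$Dp(u)=p^{\Delta}(u)Du$, where $p^{\Delta}(u)=\Delta p(u)/\Delta u\in E$.

The elements of $A$ which have no constant term and are killed by all
derivations have commutative image zero, because $\Delta$ kills them. Hence
they form an ideal, and we let $M$ be the quotient. The derivations and the
maps $P\mapsto P_i$ are defined on $M$, and an element of $M$ killed by all
derivations is a constant. Unless stated otherwise, we compute in $M$. A
tame basis of $M$ means the image of a tame basis of $A$, and
$\langle u,v\rangle$ is the unital subalgebra generated by $u,v$.

\begin{lemma}\label{integrate}
Let $(u,v,w)$ be a tame basis. If $P\in\langle u,v\rangle$ and $P_v=0$, then
$P\in K[u]$.
\end{lemma}

\begin{proof}
Write $P=p(u)+Q$, where every word of $Q$ contains $v$. Then $Q_v=Q_w=0$, so
$\Delta Q=Q_u\Delta u$. The $u_i,v_i,w_i$ freely generate $E$. Setting
$u_2=u_1$ and $v_2=0$ gives $Q_1=0$. Hence $\Delta Q=0$ and $Q_u=0$, so $Q$
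is a constant.
\end{proof}

The {\it plane} $[u,v\mid w]$ is the set of tame bases obtained from
$(u,v,w)$ by repeated use of the moves
\[
(u,v,w)\ \mapsto\ (v,u,w),\quad(\lambda u+p(v),v,w),\quad
(u,v,\lambda w+P),
\]
where $\lambda\in K^*$ and $P\in\langle u,v\rangle$. We call $[u,v\mid w]$
and $[u,w\mid v]$ {\it adjacent}. The three planes obtained by permuting a
tame basis are pairwise adjacent, and an elementary transformation preserves
one of them. So the graph of planes is connected.

Let $(u',v',w')\in[u,v\mid w]$. By induction on the number of moves,
\[
u',v'\in\langle u,v\rangle,\qquad w'\in K^*w+\langle u,v\rangle,\qquad
u'_uv'_v-u'_vv'_u\in K^*.
\]
Solving the equations $Du'=Dw'=0$, $Dv'=1$ by \eqref{chainrule}, we find
$\lambda\in K^*$ and $c\in K[u_1,u_2,v_1,v_2]$ such that
\begin{equation}\label{change}
Q_{v'}=\lambda(u'_vQ_u-u'_uQ_v+cQ_w)\quad\text{for all }Q\in M.
\end{equation}
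Similarly, $Q_{w'}$ is a nonzero scalar multiple of $Q_w$.

\begin{lemma}\label{chain}
Let $(u',v',w')\in[u,v\mid w]$ and $u'\notin Ku+K$. There is a sequence
$u^{(-1)}=v$, $u^{(0)}=u$, $\ldots$, $u^{(n)}=u'$, $n\geq1$, with
\[
u^{(i+1)}=\lambda_iu^{(i-1)}+\pi_i(u^{(i)}),\qquad
\lambda_i\in K^*,\quad 0\leq i<n,
\]
in which $\pi_1,\ldots,\pi_{n-1}$ have degree at least $2$.
\end{lemma}

\begin{proof}
Call a sequence which starts with $v,u$ and satisfies such a recurrence a
chain. Appending a term applies the second move to the last but one term.
Taking $\lambda_i=1$, $\pi_i=0$ exchanges the last two terms. Hence some
chain ends with $u'$. Take a shortest chain with $u'\in K^*u^{(n)}+K$. Then
$n\geq1$, and we may assume $u^{(n)}=u'$. Suppose that
$u^{(i+1)}=\lambda_iu^{(i-1)}+\mu u^{(i)}+\nu$ with $1\leq i<n$ and
$\mu,\nu\in K$. If $\mu\neq0$, delete $u^{(i)}$. If $\mu=0$, delete $u^{(i)}$
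and $u^{(i+1)}$. Substitution shows that what remains is a chain, contrary
to minimality.
\end{proof}

From now on we fix an automorphism $(f,g,z)$ of $A$, tame or not. Then
$K[x,y,z]=K[g,f,z]$, and we put $\deg g^if^jz^k=(i,j,k)$. We order
$\mathbb Z^3$ lexicographically and put $\deg0=-\infty$, so that the degrees
are well ordered. We grade $E=K[g_1,g_2,f_1,f_2,z_1,z_2]$ by giving both
copies of a variable the same degree. For $e\in E$,
\begin{equation}\label{low}
\deg e<\deg f\quad\text{if and only if}\quad e\in K[z_1,z_2].
\end{equation}
For $P\in M$, let $\deg P$ and $\bar P$ be the degree and the leading
monomial of its commutative image. If $\deg P>0$, then the leading
homogeneous component of $\Delta P$ is a scalar multiple of $\Delta\bar P$.
For $e\in E$ we denote this component by $\bar e$.

We call $v$ {\it $u$-reduced} if $\bar v$ is not of the form $\bar u^k$,
$k\geq0$. If $u,v$ are two members of a basis, then $v$ can be made
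$u$-reduced by subtracting a polynomial in $u$, without raising its degree.

\begin{lemma}\label{binomial}
Let $m\neq1$, $m'$, $m''$ be monomials in $g,f,z$, where $m'$ and $m''$ are
not of the form $m^k$, $k\geq0$.

{\rm(i)} $\Delta m$ does not divide $\Delta m'\,\Delta m''$.

{\rm(ii)} If $\Delta m$ divides $e\,\Delta m'$, $0\neq e\in E$, then
$2\deg e\geq\deg m$.
\end{lemma}

\begin{proof}
Write $m=r^k$, where $r$ is not a proper power. Over the algebraic closure
of $K$, $\Delta m=\prod_{\zeta^k=1}(r_1-\zeta r_2)$. A monomial change of
variables in the Laurent polynomial ring turns $r_1/r_2$ into a variable.
This shows that the factors are irreducible, and that $r_1-\zeta r_2$
divides $\Delta m'$ only if $m'=r^l$ and $\zeta^l=1$. In that case
$k\nmid l$, so these $\zeta$ lie in a proper subgroup of the group of $k$-th
roots of unity. The same applies to $m''$. For primitive $\zeta$ the factor
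divides neither $\Delta m'$ nor $\Delta m''$, which proves (i). In (ii), at
least $k/2$ of the factors divide $e$.
\end{proof}

\begin{lemma}\label{growth}
Let $(u',v',w')\in[u,v\mid w]$ and $u'\notin Ku+K$.

{\rm(i)} If $v$ is $u$-reduced and $\deg v>\deg u$, then
$\deg u'\geq\deg v$. Moreover, $u'\in Kv+K[u]$ or $\deg u'\geq2\deg v$.

{\rm(ii)} We have $u'_v\neq0$. If $s\in u'+Ku$, then $\deg s>0$ and
\[
\deg u'_v+\deg f\leq\deg u+\deg s.
\]
\end{lemma}

\begin{proof}
Take the sequence of Lemma \ref{chain}, and let $k_i$ be the degree of
$\pi_i$.

(i) We have $\deg u^{(1)}\geq\deg v>\deg u^{(0)}$. By induction,
$\deg u^{(i+1)}=k_i\deg u^{(i)}\geq2\deg u^{(i)}$ for $1\leq i<n$.

(ii) We have $u^{(0)}_v=0$, $u^{(1)}_v=\lambda_0$ and
$u^{(i+1)}_v=\lambda_iu^{(i-1)}_v+\pi_i^{\Delta}(u^{(i)})u^{(i)}_v$.
For $i\geq1$ the factor $\pi_i^{\Delta}(u^{(i)})$ has degree
$(k_i-1)\deg u^{(i)}>0$. Hence $u'_v\neq0$, and its degree is the sum of
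these degrees. The ordinary derivative $d=\partial u'/\partial v$ in
$K[u,v]$ is given by the same recurrence with $\pi_i'(u^{(i)})$ in place of
$\pi_i^{\Delta}(u^{(i)})$. In characteristic 0 this gives
$\deg d=\deg u'_v$.

Choose two of the variables $g,f,z$ with respect to which the ordinary
Jacobian $J(u,v)$ is nonzero. Then $J(u,s)=d\,J(u,v)\neq0$, so $\deg s>0$.
One of the two variables is $f$ or $g$, so
$\deg d\leq\deg J(u,s)\leq\deg u+\deg s-\deg f$.
\end{proof}

The {\it level} of the plane $[u,v\mid w]$ is $\deg f_w$. It does not depend
on the basis chosen in the plane. The three derivatives of $f$ are related by
\begin{equation}\label{koszul}
f_u\Delta u=\Delta f-f_v\Delta v-f_w\Delta w.
\end{equation}
Neither $[u,v\mid w]$ nor $[u,w\mid v]$ changes if we multiply members of
the basis by nonzero scalars, add a constant to $u$, or add polynomials in
$u$ to $v$ and $w$.

\begin{lemma}\label{same}
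Let $(u',v',w')\in[u,v\mid w]$ and $u'\in Ku+K$. Then
$[u',w'\mid v']=[u,w+P\mid v]$ for some $P\in\langle u,v\rangle$, and the
level of this plane is $\deg(f_v-P_vf_w)$.
\end{lemma}

\begin{proof}
We may assume $u'=u$ and $w'=w+P$. Then $v'_v\in K^*$, so
$v'\in K^*v+K[u]$ by Lemma \ref{integrate}, and we may assume $v'=v$. Now
$f_{v'}=f_v-P_vf_w$ by \eqref{chainrule}.
\end{proof}

In the next two propositions, $\Pi$ is a plane of level $N\geq\deg f$.
An {\it exit} is a basis $(u,v,w)\in\Pi$ with $\deg f_v\leq N$. It {\it
leads to} $[u,w\mid v]$, and $u$ is its {\it pivot}. The exit is {\it
terminal} if $v$ and $w$ are $u$-reduced and at least one of them has degree
greater than $\deg u$.

\begin{proposition}\label{key}
If $(u,v,w)$ is a terminal exit and $(u',v',w')$ is an exit with
$\deg u'\leq\deg u$, then $u'\in Ku+K$.
\end{proposition}

\begin{proof}
Suppose not. Lemma \ref{growth}(i) excludes $\deg v>\deg u$, so
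\[
\deg v<\deg u<\deg w.
\]
Put $a=u'_v$ and choose $s\in u'+Ku$ with $\deg s<\deg u$. By
Lemma \ref{growth}(ii), $\deg s>0$, so $s$ is $u$-reduced. By
\eqref{change}, there is $c\in E$ such that $S=af_u-u'_uf_v+cf_w$ has degree
at most $N$. We estimate the degree of
\[
R=a\,\Delta w-c\,\Delta u
\]
from both sides. From \eqref{koszul} and
$\Delta u'=u'_u\Delta u+a\Delta v$ we obtain
$f_wR=a\Delta f-f_v\Delta u'-S\Delta u$. Therefore
\begin{equation}\label{upper}
\deg R\leq\max\{\deg u,\ \deg a+\deg f-N\}.
\end{equation}
On the other hand, $a\Delta v\equiv\Delta s$ modulo $\Delta u$, and hence
\begin{equation}\label{cong}
\Delta s\,\Delta w-R\,\Delta v\equiv0\pmod{\Delta u}.
\end{equation}
If the first term had the larger degree, $\Delta\bar u$ would divide
$\Delta\bar s\,\Delta\bar w$, contrary to Lemma \ref{binomial}(i). Thus
\begin{equation}\label{lower}
\deg R\geq\deg s+\deg w-\deg v.
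\end{equation}
Write $u=p(v)+t$, where $t$ is $v$-reduced. Either $\deg t=\deg u$, or
$\deg t<\deg u$ and $\bar u=\bar v^k$ with $k\geq2$.

{\it Case 1: $2\deg t>\deg u$.} Under either alternative $\deg t>\deg v$.
Lemma \ref{growth}(i), applied to the basis $(v,t,w)$, shows that
$u'\in Kt+K[v]$. Then $s\in Kt+K[v]$ as well, so $\deg s\geq\deg v$, and
\eqref{lower} gives $\deg R>\deg u$. But $u'=\mu u+q(v)$ for some
$\mu\in K$, so $a\Delta v=\Delta u'-\mu\Delta u$ and $\deg a<\deg u$. Since
$N\geq\deg f$, this contradicts \eqref{upper}.

{\it Case 2: $2\deg t\leq\deg u$.} Now $\bar u=\bar v^k$, $k\geq2$, and
$\deg t\leq\deg u-\deg v$. On the right of \eqref{koszul} the last term has
strictly the largest degree, so $\Delta\bar u$ divides
$\overline{f_w}\,\Delta\bar w$. Lemma \ref{binomial}(ii) gives
$2N\geq\deg u$, whence $N\geq\deg v$. By Lemma \ref{growth}(ii) and
\eqref{lower},
\[
\deg a+\deg f-N\leq\deg u+\deg s-\deg v<\deg R.
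\]
So \eqref{upper} reduces to $\deg R\leq\deg u$, and \eqref{lower} yields
\[
0<\deg s<\deg v,\qquad k\deg v<\deg w<(k+1)\deg v.
\]
Thus $s$ and $w$ are $v$-reduced. Multiply \eqref{cong} by
$e=p^{\Delta}(v)$. Since $e\Delta v=\Delta u-\Delta t$, we get
\[
e\,\Delta s\,\Delta w+R\,\Delta t\equiv0\pmod{\Delta u}.
\]
Here $\bar e$ is a scalar multiple of $\Delta\bar u/\Delta\bar v$. The first
term has degree greater than $2\deg u-\deg v$, and the second does not.
Hence $\Delta\bar u$ divides $\bar e\,\Delta\bar s\,\Delta\bar w$, that is,
$\Delta\bar v$ divides $\Delta\bar s\,\Delta\bar w$. This contradicts
Lemma \ref{binomial}(i).
\end{proof}

\begin{proposition}\label{peak}
Any two neighbours of $\Pi$ of level at most $N$ are joined by a path whose
interior planes have level less than $N$.
\end{proposition}

\begin{proof}
Take an exit $(u,v,w)$ leading to one of the neighbours, and make $v$ and
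$w$ $u$-reduced. If the exit is not terminal, then $\deg v,\deg w<\deg u$,
and \eqref{koszul} gives $\deg f_u<N$. So $(v,u,w)$ is an exit whose pivot
has smaller degree. It leads to $[v,w\mid u]$, which has level less than $N$
and is adjacent to $[u,w\mid v]$. After finitely many such steps we reach a
terminal exit. We do this for both neighbours.

It remains to show that two terminal exits $(u,v,w)$ and $(u',v',w')$ lead
to equal or adjacent planes. We may assume $\deg u'\leq\deg u$. By
Proposition \ref{key} and Lemma \ref{same}, the second exit leads to
$[u,w+P\mid v]$, where $\deg(f_v-P_vf_w)\leq N$. Hence $P_v=\mu\in K$, and
by Lemma \ref{integrate} this plane is $[u,w+\mu v\mid v]$. If $\mu=0$, it
equals $[u,w\mid v]$. If $\mu\neq0$, the two planes are
$[u,w+\mu v\mid w]$ and $[u,w\mid w+\mu v]$, which are adjacent.
\end{proof}

So far $f$ need not be linear. Let $K[z_1,z_2]$ act on $A$ by
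$z_1^iz_2^j\cdot P=z^iPz^j$. Call a basis $(z,u,w)$ of $A$ {\it special} if
it is obtained from $(z,x,y)$ by exchanging $u$ and $w$ and by replacing $w$
with $w+e\cdot u$, $e\in K[z_1,z_2]$, any number of times. If $f$ is linear
in $x,y$, then for every special basis we have, in $A$,
\begin{equation}\label{linear}
f=f_u\cdot u+f_w\cdot w+p(z),\qquad f_u,f_w\in K[z_1,z_2].
\end{equation}
The two transformations change the pair $(f_u,f_w)$ into $(f_w,f_u)$ and
$(f_u-ef_w,f_w)$, respectively.

\begin{proposition}\label{unit}
Let $(f,g,z)$ be an automorphism of $A$. If $f$ is a tame coordinate and is
linear in $x,y$, then $f_w\in K^*$ for some special basis $(z,u,w)$.
\end{proposition}

\begin{proof}
Suppose not. Differentiation with respect to $f$ in the basis $(f,g,z)$ is a
derivation $D$ with $1=f_uDu+f_wDw$. So $f_w=0$ would imply $f_u\in K^*$,
which is excluded because $u$ and $w$ can be exchanged. Thus $f_w\notin K$
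for every special basis.

Take a tame basis with first member $f$. Its plane has level $-\infty$. Join
$[z,x\mid y]$ to this plane by a path. By \eqref{low}, both ends have level
less than $\deg f$. If the maximal level $N$ on the path is at least
$\deg f$, Proposition \ref{peak} lowers the number of planes of level $N$
without creating higher ones. The degrees are well ordered, so there is a
path on which all levels are less than $\deg f$. We claim that every plane
on it contains a special basis. This is a contradiction, because the last
plane has level $-\infty$.

Let $[z,u\mid w]$ be a plane on the path, with $(z,u,w)$ special, and let
the next one be $[u',w'\mid v']$, where $(u',v',w')\in[z,u\mid w]$. Then
$f_{v'}\in K[z_1,z_2]$ by \eqref{low}. So \eqref{change} shows that
$u'_uf_z$, like $u'_u$, lies in $K[z_1,z_2,u_1,u_2]$. Write
$f_w=b(z_1,z_2)$. By \eqref{koszul} and \eqref{linear}, the part of
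$f_z\Delta z$ which involves $w_1,w_2$ is
\[
\bigl(b(z_1,z_1)-b(z_1,z_2)\bigr)w_1+\bigl(b(z_1,z_2)-b(z_2,z_2)\bigr)w_2.
\]
This is nonzero, since $b\notin K$. Hence $u'_u=0$, and $u'\in Kz+K$ by
Lemma \ref{growth}(ii). By Lemma \ref{same}, the next plane is
$[z,w+P\mid u]$ with $P\in\langle z,u\rangle$ and
$f_u-P_ub\in K[z_1,z_2]$. It follows that $e=P_u\in K[z_1,z_2]$, and
$P-e\cdot u\in K[z]$ by Lemma \ref{integrate}. So the next plane contains
the special basis $(z,w+e\cdot u,u)$.
\end{proof}

The main theorem of \cite{DY2} now follows.

\begin{theorem}\label{main}
Let $K$ have characteristic $0$, and let $(f,g,z)$ be an automorphism of
$K\langle x,y,z\rangle$ with $f$ linear in $x,y$. If $(f,g,z)$ is wild, or
merely not $z$-tame, then no tame automorphism maps $x$ to $f$.
\end{theorem}

\begin{proof}
Suppose that $f$ is a tame coordinate. By Proposition \ref{unit} and
\eqref{linear}, some basis $(f,u,z)$ of $A$ is $z$-tame. We compare it with
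$(f,g,z)$ by the standard argument with the derivatives of \cite{DL}. These
take values in $A\otimes A^{\rm op}$, and $\partial/\partial u$ sends a word
in $f,u,z$ to the sum of $P\otimes Q$ over its factorizations $PuQ$. The
chain rule gives $(\partial u/\partial g)(\partial g/\partial u)=1$. As
$A\otimes A^{\rm op}$ is a graded domain, $\partial g/\partial u\in K^*$.
Distinct factorizations of words give linearly independent tensors, so
$g=\lambda u+P(f,z)$ with $\lambda\in K^*$. Hence $(f,g,z)$ is $z$-tame, a
contradiction.
\end{proof}

For concrete polynomials we use an observation of Cohn \cite{C1}. In it,
degrees and leading forms refer to the ordinary total degree.

\begin{lemma}\label{cohn}
Let $b,b'\in K[z_1,z_2]$ be nonconstant, and let neither leading form divide
the other. One cannot produce a constant entry in the pair $(b,b')$ by
exchanging the entries, multiplying them by nonzero scalars, and adding a
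multiple of one to the other.
\end{lemma}

\begin{proof}
Let $b^{(-1)},b^{(0)}$ be the two polynomials, the second of degree not
exceeding that of the first. Otherwise there is a sequence
$b^{(i+1)}=\lambda_ib^{(i-1)}+e_ib^{(i)}$, $\lambda_i\in K^*$, which ends
with a constant. In a shortest one, $e_i\notin K$ for $i\geq1$, by the
deletions used in Lemma \ref{chain}. The leading forms do not cancel in
$b^{(1)}$, so its degree is at least that of $b^{(0)}$. From there on the
degrees increase, and no term is constant.
\end{proof}

\begin{theorem}
Both $x+z(xz-zy)$ and $y+(xz-zy)z$ are wild coordinates of
$K\langle x,y,z\rangle$. Thus the Strong Anick Conjecture holds.
\end{theorem}

\begin{proof}
Each of them can play the role of $f$ in an automorphism $(f,g,z)$. The
pairs $(f_x,f_y)$ are $(1+z_1z_2,-z_1^2)$ and $(z_2^2,1-z_1z_2)$. By
Lemma \ref{cohn}, no special basis has $f_w\in K$, and
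Proposition \ref{unit} applies.
\end{proof}

Let $GE_2$ be the group generated by the elementary and the invertible
diagonal $2\times2$ matrices over $K[z_1,z_2]$. We also recover
\cite[Corollary 2.8]{DY2}.

\begin{corollary}
Let $(f,g,z)$ be an automorphism with $f$ and $g$ linear in $x,y$. If
$\left(\begin{smallmatrix}f_x&g_x\\ f_y&g_y\end{smallmatrix}\right)
\notin GE_2$, then $f$ and $g$ are wild coordinates.
\end{corollary}

\begin{proof}
If $f$ or $g$ is tame, then by Proposition \ref{unit} row operations produce
an entry in $K^*$. An invertible $2\times2$ matrix with such an entry lies
in $GE_2$.
\end{proof}

\section{A special tame automorphism}

For an automorphism $\vartheta$ of $A$, let $J_2(\vartheta)$ be the matrix
whose columns are the derivatives of $\vartheta(x)$ and $\vartheta(y)$ with
respect to $x,y$, evaluated at $x_1=x_2=y_1=y_2=0$. According to
\cite[Theorem 2.1]{U3}, quoted in its metabelian form as
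\cite[Proposition 2.5]{DY2}, $J_2(\vartheta)$ is a product of elementary
matrices whenever $\vartheta$ is tame and induces the identity on
$K[x,y,z]$. The following example shows that this is not so.

\begin{example}
Let $C=[x+z^2,y+z^3]$ be the commutator of the two polynomials. Elementary
transformations lead from $(x,y,z)$ to $(x+z^2,y+z^3,z)$, then to
$(x+z^2,y+z^3,z+C)$, and then to
\[
\vartheta=\bigl(x+z^2-(z+C)^2,\ y+z^3-(z+C)^3,\ z+C\bigr).
\]
So $\vartheta$ is tame, and it induces the identity on $K[x,y,z]$. At
$x_i=y_i=0$ we have $C_x=z_2^3-z_1^3$ and $C_y=z_1^2-z_2^2$. Hence the first
column of $J_2(\vartheta)$ consists of
\[
1+(z_1+z_2)(z_1^3-z_2^3)\quad\text{and}\quad-(z_1+z_2)(z_1^2-z_2^2).
\]
Since $z_1^2-z_2^2$ does not divide $z_1^3-z_2^3$, neither leading form
divides the other. By Lemma \ref{cohn}, $J_2(\vartheta)\notin GE_2$.
\end{example}

The step of \cite[Section 4]{U3} which fails is the divisibility
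$\mu\mid\nu$ between two successive determinants. It is obtained there only
in a ring in which $\mu$ has been inverted. The example does not conflict
with Section 2, because $\vartheta(x)$ is not linear in $x,y$. In particular,
the wildness of the Anick automorphism stands.

The proof of \cite[Theorem 2.9]{DY2} relies on the same statement about
$J_2$. Our Propositions \ref{key} and \ref{peak} apply to nonlinear $f$, but
Proposition \ref{unit} does not. We therefore leave that assertion as a
question.

\begin{problem}
Let $(f,g,z)$ be an automorphism of $A$ with $f(0,0,z)=0$. Suppose that the
component of $f$ of degree one in $x,y$ is a wild coordinate. Must $f$ be a
wild coordinate?
\end{problem}

\begin{thebibliography}{DY2}

\bibitem[C1]{C1} P.~M. Cohn, On the structure of the $GL_2$ of a ring,
Publ. Math. IH\'ES {\bf 30} (1966), 5--53.

\bibitem[C2]{C2} P.~M. Cohn, Free Rings and Their Relations, 2nd ed.,
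Academic Press, London, 1985.

\bibitem[Cz]{Cz} A.~J. Czerniakiewicz, Automorphisms of a free associative
algebra of rank 2. I, II, Trans. Amer. Math. Soc. {\bf 160} (1971),
393--401; {\bf 171} (1972), 309--315.

\bibitem[DL]{DL} W. Dicks, J. Lewin, A Jacobian conjecture for free
associative algebras, Comm. Algebra {\bf 10} (1982), 1285--1306.

\bibitem[DY1]{DY1} V. Drensky, J.-T. Yu, Automorphisms fixing a variable of
$K\langle x,y,z\rangle$, arXiv:math/0406207.

\bibitem[DY2]{DY2} V. Drensky, J.-T. Yu, The strong Anick conjecture is
true, J. Eur. Math. Soc. {\bf 9} (2007), 659--679; arXiv:math/0507170.

\bibitem[J]{J} H.~W.~E. Jung, \"Uber ganze birationale Transformationen der
Ebene, J. Reine Angew. Math. {\bf 184} (1942), 161--174.

\bibitem[K]{K} W. van der Kulk, On polynomial rings in two variables, Nieuw
Arch. Wiskunde (3) {\bf 1} (1953), 33--41.

\bibitem[Ku]{Ku} S. Kuroda, Shestakov--Umirbaev reductions and Nagata's
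conjecture on a polynomial automorphism, Tohoku Math. J. {\bf 62} (2010),
75--115.

\bibitem[L]{L} S. Lamy, Combinatorics of the tame automorphism group, Ann.
Fac. Sci. Toulouse Math. {\bf 28} (2019), 145--207.

\bibitem[ML]{ML} L.~G. Makar-Limanov, Automorphisms of a free algebra with
two generators, Funct. Anal. Appl. {\bf 4} (1970), 262--264.

\bibitem[SU1]{SU1} I.~P. Shestakov, U.~U. Umirbaev, Poisson brackets and
two-generated subalgebras of rings of polynomials, J. Amer. Math. Soc.
{\bf 17} (2004), 181--196.

\bibitem[SU2]{SU2} I.~P. Shestakov, U.~U. Umirbaev, The tame and the wild
automorphisms of polynomial rings in three variables, J. Amer. Math. Soc.
{\bf 17} (2004), 197--227.

\bibitem[SZ]{SZ} I. Shestakov, Z. Zhang, An Anick type wild automorphism of
free Poisson algebras, arXiv:2407.04919.

\bibitem[U1]{U1} U.~U. Umirbaev, On an extension of automorphisms of
polynomial rings, Siberian Math. J. {\bf 36} (1995), 787--791.

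\bibitem[U2]{U2} U.~U. Umirbaev, Defining relations of the tame automorphism
group of polynomial algebras in three variables, J. Reine Angew. Math.
{\bf 600} (2006), 203--235.

\bibitem[U3]{U3} U.~U. Umirbaev, The Anick automorphism of free associative
algebras, J. Reine Angew. Math. {\bf 605} (2007), 165--178;
arXiv:math/0607029.

\bibitem[Wh]{Wh} J.~H.~C. Whitehead, On equivalent sets of elements in a
free group, Ann. of Math. {\bf 37} (1936), 782--800.

\bibitem[W]{W} D. Wright, The amalgamated product structure of the tame
automorphism group in dimension three, arXiv:1310.8325.

\end{thebibliography}

\end{document}
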